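\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle_\rho}

\title{The lifespan of a semilinear heat equation with sign-changing data:\\
a general two-sided law and exact zero-mass asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

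\begin{document}
\maketitle

\begin{abstract}
Let $T_\eps$ be the lifespan of the solution of
$$
u_t-\Delta u=|u|^p\quad\text{in }(0,T)\times\R^n,\qquad u(0)=\eps u_0 .
$$
For every $n\ge1$, every $p>1$ and every bounded $u_0$, with no condition on sign, mass, moments or decay, we prove
$$
\Lambda(C\eps u_0)^{1-p}\le T_\eps\le\Lambda(\eps u_0/C)^{1-p},
\qquad
\Lambda(f)=\sup_{\psi\ge0,\ \|\psi\|_q=1}
\Bigl(\int f\psi^q-\|\psi\|^q_{\dot B^{2/p}_{q,q}}\Bigr)_+ ,
$$
where $q=p/(p-1)$ and $C=C(n,p)$. For data with zero mass and nonzero first moment, Torebek recently found the order of $T_\eps$ (of $\log T_\eps$ at the Fujita exponent) in four regimes of $p\le1+2/n$. We replace all four estimates by asymptotic equalities. We also settle the case of vanishing higher moments, which he left open: the lifespan is then governed by the generated mass $\eps^p\int_0^\infty\|e^{t\Delta}u_0\|_p^p\,dt$ in the whole Fujita range. This law holds whenever the integral is finite, and that condition is necessary for the corresponding rate to hold for both $u_0$ and $-u_0$.

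The main tool is a maximal regularity estimate for the $q$-th root of a nonnegative test function, combined with a duality of Baras--Pierre type.
\end{abstract}

\noindent\textbf{Keywords.} Semilinear heat equation; lifespan; sign-changing data; zero mass; trace inequality; maximal regularity.

\medskip
\noindent\textbf{MSC 2020.} 35K58, 35B44, 35B33, 46E35.

\tableofcontents

\section{Introduction and main results}

\subsection{Historical background}

This paper concerns the problem
\begin{equation}
\begin{cases}
u_t-\Delta u=|u|^p,&(t,x)\in(0,T)\times\R^n,\\
u(0,x)=\eps u_0(x),&x\in\R^n,
\end{cases}
\label{eq:problem}
\end{equation}
with $n\ge1$, $p>1$, $\eps>0$ and a real-valued $u_0\in L^\infty(\R^n)$. Each bounded datum $f$ has a unique mild solution that is bounded locally in time on a maximal interval $[0,T(f))$. Its sup norm tends to infinity at $T(f)$ if $T(f)<\infty$, and $T(f)\ge c\|f\|_\infty^{1-p}$; see \cite{QS}. We write $T_\eps=T(\eps u_0)$.

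Nontrivial nonnegative solutions blow up when $p\le p_F:=1+2/n$; see Fujita \cite{Fujita} and, for the endpoint, the references in \cite{QS}. For localized nonnegative data, Lee and Ni \cite{LeeNi} showed that $T_\eps\asymp\eps^{-1/d}$ if $p<p_F$, where $d=\frac1{p-1}-\frac n2$, and that $\log T_\eps\asymp\eps^{1-p}$ if $p=p_F$. The same laws hold for integrable sign-changing data of positive mass; see Fino and Majdoub \cite{FM}. Nontrivial data of zero mass also blow up in this range, while negative mass allows both behaviours; see Pinsky \cite{Pinsky} and \cite{FM}.

The closest predecessor of our work is the paper of Torebek \cite{Torebek}. Under the hypothesis
\begin{equation}
(1+|x|)u_0\in L^1(\R^n),\qquad \int u_0\,dx=0,\qquad m:=\int x\,u_0\,dx\ne0,
\label{eq:H}
\end{equation}
he discovered the transition exponent $p_m:=1+\frac1{n+1}$ and proved
\begin{equation}
T_\eps\asymp
\begin{cases}
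\eps^{-1/(d-1/2)},&1<p<p_m,\\
\eps^{-\frac2{n+1}}(\log\frac1\eps)^{-\frac2{n+2}},&p=p_m,\\
\eps^{-p/d},&p_m<p<p_F,
\end{cases}
\qquad
\log T_\eps\asymp\eps^{-p(p-1)}\quad(p=p_F).
\label{eq:torebek}
\end{equation}
For $p>p_m$ his proof does not need $m\neq0$. He explained these laws by a competition between the linear dipole and the mass generated by the source, and asked what happens when higher moments vanish.

We remove hypothesis \eqref{eq:H} and the restriction on $p$ altogether, and we identify the constants in \eqref{eq:torebek}. Our starting point is the theorem of Baras and Pierre \cite{BP} that, for nonnegative data, the test-function inequalities are sufficient as well as necessary for existence. For nonnegative data, conditions of this kind have been converted into capacity and trace inequalities; see Adams and Pierre \cite{AP} and Kalton and Verbitsky \cite{KV}, and \cite{DP} for recent work on the heat equation. With a nonnegative datum one may replace a test function by a larger and more regular one. With a sign-changing datum this would destroy the cancellation. We show instead that every test function of finite cost already has the required regularity.

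\subsection{Main results and notation}

Let $G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and put
\[
q:=\frac p{p-1},\qquad
\sigma:=\frac{n+2}p-n=2-\frac{n+2}q,\qquad
d=q-1-\frac n2=\frac{q\sigma}2 .
\]
Thus $\sigma<2$, with $\sigma=1$ at $p=p_m$ and $\sigma=0$ at $p=p_F$. We write $a\sim b$ if $a/b\to1$. With $\delta_h^2\psi(x)=\psi(x+h)-2\psi(x)+\psi(x-h)$, define
\[
E(\psi):=\int_{\R^n}\int_{\R^n}\frac{|\delta_h^2\psi(x)|^q}{|h|^{n+2q-2}}\,dx\,dh ,
\]
the $q$-th power of the seminorm of $\dot B^{2/p}_{q,q}(\R^n)$. For $f\in L^\infty(\R^n)$ set
\begin{equation}
\Lambda(f):=\sup_{\substack{0\le\psi\in C_c^\infty(\R^n)\\ \|\psi\|_q=1}}
\Bigl(\int f\psi^q\,dx-E(\psi)\Bigr)_+,
\qquad
\cL(f):=\Lambda(f)^{1-p}\in(0,\infty].
\label{eq:Lambda}
\end{equation}

\begin{theorem}[Lifespan of arbitrary data]
\label{thm:general}
Let $n\ge1$ and $p>1$. There is a constant $C_0=C_0(n,p)$ such that, for all $u_0\in L^\infty(\R^n)$ and all $\eps>0$,
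\begin{equation}
\cL(C_0\,\eps u_0)\le T_\eps\le\cL(\eps u_0/C_0).
\label{eq:general}
\end{equation}
\end{theorem}

So the lifespan is determined by a time-independent ground state problem, up to a universal factor in $\eps$. This is the precision of \eqref{eq:torebek}, now for all data and with a constant that does not depend on them.

To state the exact asymptotics, put
\[
v(t):=e^{t\Delta}u_0,\qquad I(T):=\int_0^T\|v(t)\|_p^p\,dt,\qquad I:=I(\infty)\in[0,\infty].
\]
We also need two constants that depend only on $n$ and $p$:
\begin{equation}
\kappa_0:=\sup_{\phi\in\cK}\phi(0,0)\quad(p<p_F),\qquad
\kappa_1:=\sup_{\phi\in\cK}\partial_{x_1}\phi(0,0)\quad(p<p_m).
\label{eq:kappa}
\end{equation}
Here $\cK$ consists of the functions $\phi(t,x)\ge0$, $t\geq0$, that vanish for $t\ge1$ and satisfy
$(p-1)p^{-q}\iint|\phi_t+\Delta\phi|^q\phi^{1-q}=1$. Their regularity is specified in Section \ref{sec:scaling}, where we check that $0<\kappa_0,\kappa_1<\infty$.

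\begin{theorem}[Exact asymptotics up to the Fujita exponent]
\label{thm:exact}
Let $0\not\equiv u_0\in L^\infty(\R^n)$. The following hold as $\eps\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1<p<p_m$ and \eqref{eq:H} holds, then $T_\eps\sim(\kappa_1|m|\,\eps)^{-1/(d-1/2)}$.
\item If $p=p_m$ and \eqref{eq:H} holds, then
\[
T_\eps\sim\Bigl(\frac{n+1}{2\kappa_0\|m\cdot\nabla G(1)\|_p^p}\Bigr)^{\frac2{n+2}}
\eps^{-\frac2{n+1}}\Bigl(\log\frac1\eps\Bigr)^{-\frac2{n+2}}.
\]
\item If $1<p<p_F$ and $I<\infty$, then $T_\eps\sim(\kappa_0I\eps^p)^{-1/d}$.
\item If $p=p_F$ and $I<\infty$, then
$\log T_\eps\sim2\pi n\bigl(1+\frac2n\bigr)^{n/2}(I\eps^p)^{-2/n}$.
\item If $I=\infty$, then $S_\eps:=\min\{T(\eps u_0),T(-\eps u_0)\}$ satisfies $S_\eps=o(\eps^{-p/d})$ for $p<p_F$, and $\log S_\eps=o(\eps^{-p(p-1)})$ for $p=p_F$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Higher moments and slow decay]
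\label{thm:moments}
Let $1<p\le p_F$. In \textup{(i)} and \textup{(ii)}, let $0\not\equiv u_0\in L^\infty(\R^n)$ and suppose that its moments of order less than $\nu$ vanish.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma<\nu\le2$ and $|x|^\nu u_0\in L^1$, then $I<\infty$, so Theorem \ref{thm:exact}\textup{(iii)} or \textup{(iv)} applies.
\item Let $0<\nu<\sigma$, $\nu\ne1$, and suppose $|x|^{n+\nu}u_0(x)-\Omega(x/|x|)\to0$ as $|x|\to\infty$, where $0\not\equiv\Omega\in C(S^{n-1})$ has any sign. Then
$T_\eps\sim(\kappa\eps)^{-1/(d-\nu/2)}$, with $\kappa=\kappa(n,p,\nu,\Omega)\in(0,\infty)$ given by \eqref{eq:kappa-tail}.
\item For every function $H:(0,1)\to(0,\infty)$ there are $u_0\in L^1\cap L^\infty$ with $\int u_0=0$ and $\eps_j\to0$ such that $H(\eps_j)\le T_{\eps_j}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the known zero-mass laws]
By Theorem \ref{thm:moments}\textup{(i)} with $\nu=1$, hypothesis \eqref{eq:H} gives $I<\infty$ for $p>p_m$. Hence Theorem \ref{thm:exact} sharpens each case of \eqref{eq:torebek}. The choice $\nu=2$ answers the question in \cite[Section 5]{Torebek}. If $|x|^2u_0\in L^1$ and the mass and first moment vanish, the generated mass governs the lifespan for all $1<p\le p_F$. No new transition exponent appears, whatever the order of the first nonzero moment. See Table \ref{tab:comparison}.
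\end{remark}

\begin{table}[ht]
\centering\small
\caption{Lifespan results for bounded sign-changing data.}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
\hline
Data&Range of $p$&Torebek \cite{Torebek}&This paper\\ \hline
Hypothesis \eqref{eq:H}&$p\le p_F$&order&exact constant\\
$\int u_0=0$, $m=0$, $|x|^2u_0\in L^1$&$p\le p_m$&open&exact constant\\
Tails $|x|^{-n-\nu}$ as in Theorem \ref{thm:moments}(ii)&$p<p_F$&not treated&exact constant\\
Arbitrary&$p>1$&not treated&two-sided law \eqref{eq:general}\\ \hline
\end{tabular}
\end{table}

\begin{remark}[Origin of the exponents and related limits]
The space $B^{2/p}_{q,q}$ embeds into bounded continuous functions exactly when $p<p_F$, and into $C^1$ exactly when $p<p_m$. These are the ranges in which a point mass and a point dipole, respectively, can be inserted in \eqref{eq:Lambda}. Rescaling to such singular data was used for the nonlinearity $|u|^{p-1}u$ by Dickstein \cite{Dickstein} and Ghoul \cite{Ghoul}; see also \cite{TW}. Theorems \ref{thm:exact}\textup{(i)} and \ref{thm:moments}\textup{(ii)} are of that type. The generated-mass laws are not, since the mass they involve is absent from the data. The integral $\|G(1)\|_p^p$ behind the constant in Theorem \ref{thm:exact}\textup{(iv)} also determines Hisa's sharp solvability threshold for nonnegative singular data \cite{Hisa}.
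\end{remark}

\subsection{Global existence for arbitrary exponent and mass}

Since $\cL(f)=\infty$ means $\Lambda(f)=0$, Theorem \ref{thm:general} contains the following criterion. It covers the supercritical range and data of negative mass.

\begin{corollary}[Small-data global existence]
Let $p>1$ and $u_0\in L^\infty(\R^n)$. Then $T_\eps=\infty$ for all small $\eps$ if and only if there is $K<\infty$ with
\begin{equation}
\int u_0\psi^q\,dx\le K E(\psi)\qquad\text{for all }0\le\psi\in C_c^\infty(\R^n).
\label{eq:trace-ineq}
\end{equation}
Otherwise $T_\eps<\infty$ for every $\eps>0$.
\end{corollary}

\section{General data: proof of the two-sided lifespan estimate}

In this section $p>1$ is arbitrary. Constants depend only on $n$ and $p$ unless indicated otherwise.

\subsection{Test functions and linear estimates}

Let $Q=(0,\infty)\times\R^n$ and $Q_\rho(t,x)=(t,t+\rho^2)\times B_\rho(x)$. Norms of functions of $(t,x)$ are taken over $Q$. Put
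\[
L:=\partial_t+\Delta,\qquad \cG h(t):=\int_0^\infty e^{s\Delta}h(t+s)\,ds .
\]
As usual, $W^{2,1}_r$ is the space of functions with $\zeta,\zeta_t,\nabla\zeta,D^2\zeta\in L^r$. Let $X_T$ consist of the functions that lie in $W^{2,1}_r(Q)$ for all $q\le r<\infty$ and vanish for $t\ge T$. For $\zeta\in X_T$ write $D:=|\zeta_t|+|D^2\zeta|$. We use the following standard facts, in which no constant depends on $T$.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Maximal regularity} \cite[Chapter IV]{LSU}. If $h\in L^q\cap L^\infty(Q)$ vanishes for $t\ge T$, then $\cG h\in X_T$ and $L\cG h=-h$. Every $\zeta\in X_T$ satisfies $\zeta=-\cG L\zeta$ and $\|D\|_q\le C\|L\zeta\|_q$.

\item \emph{Embeddings} \cite[Chapter II]{LSU}. If $\zeta\in X_T$, then $\zeta$ and $\nabla\zeta$ are bounded and continuous on $\overline Q$. If $0<\alpha<\sigma$ and $\alpha\neq1$, then $W_q^{2,1}(Q)$ embeds into the parabolic H\"older space of order $\alpha$ in $x$ and $\alpha/2$ in $t$. If $\sigma=0$, then $\|\nabla\zeta\|_{2q}\le C\|D\|_q$ on $X_T$.

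\item \emph{Sobolev--Poincar\'e inequality} \cite[Chapter 4]{Krylov}, \cite[Chapter II]{LSU}. Let $1<\gamma\le b<\infty$ and $\frac1\gamma-\frac1b<\frac2{n+2}$. Let $\av{\cdot}$ denote the mean over a cylinder $Q_\rho$. For $\zeta\in X_T$ there is an affine function $\ell_\rho$ of $x$ such that
\[
\av{|\zeta-\ell_\rho|^b}^{1/b}+\rho\,\av{|\nabla\zeta-\nabla\ell_\rho|}\le C_{\gamma,b}\,\rho^2\av{D^\gamma}^{1/\gamma}.
\]

\item \emph{Traces} \cite[Sections 1.8, 1.14 and 2.5]{Triebel}. For $\zeta\in X_T$ we have $E(\zeta(0))\le C\|D\|_q^q$. For $\psi\in C_c^\infty$ we have $\int_0^\infty\|\Delta e^{t\Delta}\psi\|_q^q\,dt\le CE(\psi)$.
\end{enumerate}
The homogeneous inequalities here follow from the inhomogeneous ones by scaling.

Let $\cA_T:=\{\zeta\in X_T:\zeta\ge0\}$. For $\zeta\in\cA_T$ define
\[
W:=\frac{|\nabla\zeta|^2}{\zeta},\qquad
\cP\zeta:=L\zeta+(q-1)W,\qquad
J(\zeta):=\beta\|\cP\zeta\|_q^q,\qquad\beta:=(p-1)^{1-q},
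\]
with $W=0$ where $\zeta=0$.

\begin{lemma}[Powers of test functions]
\label{lem:power}
Let $\zeta\in\cA_T$. Then $\|W\|_r\le C_r\|D^2\zeta\|_r$ for $q\le r<\infty$. The function $\phi=\zeta^q$ lies in $W^{2,1}_r(Q)$ for all $1\le r<\infty$, and
\begin{equation}
L\phi=q\zeta^{q-1}\cP\zeta .
\label{eq:chain}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is an inequality of Maz'ya \cite{Mazya}. For $0\le\psi\in C_c^\infty(\R^n)$ and $\eta>0$, integration by parts gives
\[
\int\frac{|\partial_i\psi|^{2r}}{(\psi+\eta)^r}
=\frac{2r-1}{r-1}\int\frac{|\partial_i\psi|^{2r-2}}{(\psi+\eta)^{r-1}}\,\partial_i^2\psi .
\]
Apply H\"older's inequality, let $\eta\to0$, and pass to $\psi=\zeta(t)$ by approximation and Fatou's lemma. The second derivatives of $(\zeta+\eta)^q$ are bounded by $C(\zeta+\eta)^{q-1}(|D^2\zeta|+W)$. Letting $\eta\to0$ and using H\"older's inequality gives the remaining assertions.
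\end{proof}

\subsection{Maximal regularity for roots of test functions}

The terms $L\zeta$ and $W$ have the same homogeneity, so they could in principle cancel in $\cP\zeta$. The next estimate excludes this, and it is the main step of the paper. It resembles maximal regularity for viscous Hamilton--Jacobi equations \cite{CG}, but holds for every $q>1$.

\begin{proposition}[Coercivity of the cost]
\label{prop:coercive}
For every $T>0$ and $\zeta\in\cA_T$,
\[
\|\zeta_t\|_q+\|D^2\zeta\|_q+\|W\|_q\le C\|\cP\zeta\|_q .
\]
\end{proposition}

\begin{proof}
Put $g=\cP\zeta$ and $\phi=\zeta^q$. For $1<\gamma<q$ the number $b:=(q-1)\gamma/(\gamma-1)$ exceeds $q$, and it tends to $q$ as $\gamma\to q$. Fix $\gamma$ so close to $q$ that (F3) applies. The maximal operator
\[
\cM h(z):=\sup_{\rho>0}\Bigl(\frac1{|Q_\rho|}\iint_{Q_\rho(z)}|h|^\gamma\Bigr)^{1/\gamma}
\]
is bounded on $L^q(Q)$. We claim that for every $K\ge1$ there is $\delta=\delta(n,p,K)>0$ such that
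\begin{equation}
W\le K^{-1}\cM D+\delta^{-1}\cM g\qquad\text{in }Q.
\label{eq:pointwise}
\end{equation}
Granting this, (F1) yields
\[
\|D\|_q\le C\|g\|_q+C\|W\|_q\le C(1+\delta^{-1})\|g\|_q+CK^{-1}\|D\|_q .
\]
Since $\|D\|_q<\infty$, a large $K$ and Lemma \ref{lem:power} give the proposition.

The claim is a quantitative form of the fact that a nonnegative ancient solution of the heat equation with polynomial growth is constant. Suppose that \eqref{eq:pointwise} fails at $z=(t_0,x_0)$. Then $W(z)>0$. Replace $\zeta$ by $\zeta(t_0+\lambda^2t,x_0+\lambda x)/\zeta(z)$ with $\lambda=\zeta(z)/|\nabla\zeta(z)|$. This divides each of $W$, $D$, $g$ by $W(z)$. We may thus assume that, at the origin,
\[
\zeta=|\nabla\zeta|=1,\qquad \phi=1,\qquad|\nabla\phi|=q,\qquad \cM D\le K,\qquad\cM g\le\delta .
\]

\emph{Step 1: polynomial growth.} Apply (F3) on $Q_\rho=Q_\rho(0,0)$. Comparing $\ell_\rho$ and $\ell_{\rho/2}$ on $Q_{\rho/2}$, we get
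\[
|\ell_\rho(0)-\ell_{\rho/2}(0)|+\rho|\nabla\ell_\rho-\nabla\ell_{\rho/2}|\le CK\rho^2 .
\]
By continuity, $\ell_\rho(0)\to1$ and $\nabla\ell_\rho\to\nabla\zeta(0,0)$ as $\rho\to0$. Summing over dyadic radii gives $|\ell_\rho|\le1+\rho+CK\rho^2$ on $Q_\rho$. Hence $\av{\zeta^b}^{1/b}\le CK(1+\rho)^2$. By \eqref{eq:chain}, H\"older's inequality and the choice of $b$,
\begin{equation}
\av{\phi}\le C_K(1+\rho)^{2q},\qquad
\av{|L\phi|}\le C_K\,\delta\,(1+\rho)^{2q}\qquad(\rho>0).
\label{eq:growth}
\end{equation}

\emph{Step 2: the gradient at the origin.} Let $R\ge1$ and $R^2/2<\tau<R^2$. The formula
\[
\phi(0)=e^{\tau\Delta}\phi(\tau)-\int_0^\tau e^{t\Delta}L\phi(t)\,dt
\]
holds pointwise, together with its spatial gradient, because $L\phi\in L^r$ for some $r>n+2$. On $(Q_{2\rho}\setminus Q_\rho)\cap\{t<R^2\}$ we have
$G+|\nabla G|\le C(\rho^{-n}+\rho^{-n-1})e^{-c\rho^2/R^2}$.
Summing over $\rho=2^j$, $j\in\mathbb Z$, and using \eqref{eq:growth}, we find
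$\int_0^{R^2}\!\int(G+|\nabla G|)|L\phi|\le C_{K,R}\delta$. Therefore
\[
\int G(\tau,y)\phi(\tau,y)\,dy\le1+C_{K,R}\delta,\qquad
q\le\int|\nabla G(\tau,y)|\phi(\tau,y)\,dy+C_{K,R}\delta .
\]
For $|y|\le R^2$ we have $|\nabla G(\tau,y)|=\frac{|y|}{2\tau}G(\tau,y)\le G(\tau,y)$. Since $\phi\ge0$, this region contributes at most $1+C_{K,R}\delta$ to the last integral. For $R^2\le\rho\le|y|\le2\rho$ we have $|\nabla G(\tau,y)|\le C\rho e^{-\rho/4}$. Averaging in $\tau$ and using \eqref{eq:growth} on $Q_{2\rho}$, we conclude that
\[
q\le1+C_{K,R}\delta+C_K\sum_{\rho=2^jR^2,\ j\ge0}\rho^{n+3+2q}e^{-\rho/4}.
\]
Choose first $R$ large and then $\delta$ small, depending only on $n,p,K$. Since $q>1$, this is a contradiction, and \eqref{eq:pointwise} follows.
\end{proof}

\subsection{A dual characterization of the lifespan}

By Proposition \ref{prop:coercive}, $J(\zeta)>0$ unless $\zeta=0$. For $f\in L^\infty(\R^n)$ define
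\[
N_T(f):=\sup_{0\ne\zeta\in\cA_T}\frac{\int f\,\zeta(0)^q\,dx}{J(\zeta)}\ \ge0 .
\]
The next statement is the criterion of Baras and Pierre \cite{BP}, in the form we need for bounded solutions with data of either sign. We prove it directly from the adjoint of the linearized equation, a device familiar from \cite{Evans}.

\begin{proposition}[Duality]
\label{prop:dual}
If $T<T(f)$, then $N_T(f)\le1$. If $T>T(f)$, then $N_T(f)\ge1$.
\end{proposition}

\begin{proof}
Let $u$ be the solution with datum $f$. By density, its weak formulation extends to $\phi\in W^{2,1}_1(Q)$:
\begin{equation}
\int u(t)\phi(t)\,dx-\int f\phi(0)\,dx=\int_0^t\!\!\int\bigl(|u|^p\phi+uL\phi\bigr),\qquad t<T(f).
\label{eq:weak}
\end{equation}
Let $T<T(f)$, $\zeta\in\cA_T$ and $w=|u|\zeta^{q-1}$. Taking $\phi=\zeta^q$ and using Young's inequality, we obtain
$\int f\zeta(0)^q\le\iint(qw|\cP\zeta|-w^p)\le J(\zeta)$.
This is the first assertion.

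Now let $T(f)<T$. For large $M$, let $t_0$ be the first time at which $\|u(t_0)\|_\infty=M$. Then $t_0\to T(f)$ as $M\to\infty$. Since $u\ge-\|f\|_\infty$, there is $x_0$ with $u(t_0,x_0)\ge3M/4$. Duhamel's formula on $[t_0-M^{1-p},t_0]$ gives $\|\nabla u(t_0)\|_\infty\le CM^{(p+1)/2}$. Put
\[
\psi(x)=c_n\rho^{-n}\exp\Bigl(-\sqrt{1+|x-x_0|^2/\rho^2}\Bigr),\qquad\rho=cM^{-(p-1)/2},
\]
where $c_n$ makes $\int\psi=1$. For a small $c=c(n,p)$ we have $\int u(t_0)\psi\ge M/2$. For large $M$ we have $t_0+\rho^2<T$. Define $\phi$ by
\[
L\phi+p|u|^{p-2}u\,\phi=0\quad(t<t_0),\qquad
\phi(t)=\Bigl(1-\frac{t-t_0}{\rho^2}\Bigr)_+^q\psi\quad(t\ge t_0),
\]
where the first equation is solved backward from $\phi(t_0)=\psi$. Let $\zeta=\phi^{1/q}$.

We check that $\zeta\in\cA_T$. The potential is bounded and $|\nabla\log\psi|\le1/\rho$. Comparison and Duhamel's formula therefore give $C_M^{-1}\psi\le\phi\le C_M\psi$ and $|\nabla\phi|\le C_M\psi$ on $[0,t_0]$, where $C_M$ may also depend on $T$. Thus $\zeta$ is bounded, lies locally in every $W^{2,1}_r$ with $r<\infty$, and satisfies $|L\zeta|\le C_M\psi^{1/q}$. By uniqueness of bounded solutions and (F1), $\zeta=-\cG L\zeta\in X_T$.

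For $t>t_0$ we have $|\cP\zeta|\le C\rho^{-2}\psi^{1/q}$, so these times contribute at most $C\rho^{2-2q}\le CM$ to $J(\zeta)$. For $t<t_0$, \eqref{eq:chain} gives $\beta|\cP\zeta|^q=(p-1)|u|^p\phi$. Put
\[
e(t)=\int|u|^p\phi\,dx,\qquad J_0=(p-1)\int_0^{t_0}e(t)\,dt,\qquad F(t)=\int u\phi\,dx .
\]
By \eqref{eq:weak}, $F'=-(p-1)e$ on $(0,t_0)$. Hence $F\ge M/2$ there, and $\int f\phi(0)\ge J_0$. Consequently
\[
N_T(f)\ge\frac{J_0}{J_0+CM}.
\]

It remains to show that $J_0/M\to\infty$. The mass $y(t)=\int\phi\,dx$ satisfies $y(t_0)=1$ and $|y'|\le p\,e^{1/q}y^{1/p}$. Hence $y(t_0-s)^{1/q}\le1+CJ_0^{1/q}s^{1/p}$, that is, $y(t_0-s)^{p-1}\le C(1+J_0^{p-1}s)$. H\"older's inequality gives $e\ge F^py^{1-p}$, so
\[
J_0\ge cM^p\int_0^{t_0}\frac{ds}{1+J_0^{p-1}s}
=cM^pJ_0^{1-p}\log\bigl(1+J_0^{p-1}t_0\bigr).
\]
The first inequality forces $J_0\to\infty$ as $M\to\infty$. Then $(J_0/M)^p\ge c\log(1+J_0^{p-1}t_0)\to\infty$.
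\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Put
\[
E_T(\psi):=E(\psi)+T^{1-q}\|\psi\|_q^q,\qquad
n_T(f):=\sup_{0\le\psi\in C_c^\infty,\ \psi\neq0}\frac{(\int f\psi^q)_+}{E_T(\psi)} .
\]
Cutoff and mollification preserve the sign, so the supremum is unchanged if all nonnegative $\psi\in B^{2/p}_{q,q}$ are admitted. Since $(p-1)(q-1)=1$, definition \eqref{eq:Lambda} shows that
\begin{equation}
n_T(f)\le1\iff T\le\cL(f).
\label{eq:nT}
\end{equation}

If $\zeta\in\cA_T$, then $\|\zeta(0)\|_q^q\le T^{q-1}\|\zeta_t\|_q^q$. Together with (F4) and Proposition \ref{prop:coercive}, this gives $E_T(\zeta(0))\le CJ(\zeta)$. Conversely, let $0\le\psi\in C_c^\infty$ and take $\zeta=(1-t/T)_+e^{t\Delta}\psi\in\cA_T$. (Powers of heat extensions are standard test functions in the absorption problem; see \cite{MV}.) By Lemma \ref{lem:power}, (F1) and (F4), $J(\zeta)\le C\|L\zeta\|_q^q\le CE_T(\psi)$. Hence, with $C_1=C_1(n,p)$,
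\[
C_1^{-1}n_T(f)\le N_T(f)\le C_1n_T(f).
\]

Set $C_0=2C_1$ and apply Proposition \ref{prop:dual}. If $T<T(f)$, then $n_T(f/C_0)\le1$, so $T\le\cL(f/C_0)$ by \eqref{eq:nT}. If $T>T(f)$, then $n_T(C_0f)\ge2$, so $T>\cL(C_0f)$. With $f=\eps u_0$ this is \eqref{eq:general}. \qed

\subsection{Zero-mass data with arbitrarily long lifespans}

\begin{lemma}[Compactly supported data of negative mass]
\label{lem:negative}
Every compactly supported $f\in L^\infty(\R^n)$ with $\int f<0$ satisfies \eqref{eq:trace-ineq} for some $K$.
\end{lemma}

\begin{proof}
Let $M_\pm=\int f_\pm$ and choose $\eta>0$ with $(1+\eta)M_+\le M_-$. For $\psi\ge0$ and an integer $k\ge2$,
\[
0\le\psi(x+kh)=k\psi(x+h)-(k-1)\psi(x)+\sum_{i=1}^{k-1}(k-i)\delta_h^2\psi(x+ih).
\]
For $k$ large, depending on $\eta$, it follows that
\[
\psi(x)^q\le(1+\eta)\psi(x+h)^q+C_\eta\sum_{i=1}^{k-1}|\delta_h^2\psi(x+ih)|^q .
\]
Multiply by $f_+(x)f_-(x+h)$, which is bounded and vanishes for large $|h|$, and integrate in $x$ and $h$. This gives
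$M_-\int f_+\psi^q\le(1+\eta)M_+\int f_-\psi^q+C_fE(\psi)$, and we divide by $M_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}\textup{(iii)}]
For radii $R_0=1<R_1=2<R_2<\cdots$ to be chosen, put
\[
b_j=|B_{R_j}|^{-1}\mathbf 1_{B_{R_j}},\qquad
f_j=-b_0+\sum_{i=1}^j2^{-i}b_i,\qquad u_0=\lim_{j\to\infty}f_j .
\]
Then $0\not\equiv u_0\in L^1\cap L^\infty$, $\int u_0=0$, and $u_0\le f_j+|B_{R_{j+1}}|^{-1}$. Suppose that $R_1,\dots,R_j$ are fixed. Since $\int f_j<0$, Lemma \ref{lem:negative} provides $\eps_j\in(0,2^{-j})$ with $\Lambda(C_0\eps_jf_j)=0$. Thus $\Lambda(C_0\eps_ju_0)\le C_0\eps_j/|B_{R_{j+1}}|$. By Theorem \ref{thm:general}, a large choice of $R_{j+1}$ gives $T_{\eps_j}\ge H(\eps_j)$. Finally, for $p\le p_F$ no nontrivial integrable datum of zero mass has a global solution \cite[Theorem 1.2]{FM}.
\end{proof}

\section{Subcritical regime: proof of the lifespan asymptotics}

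From now on $N_T=N_T(u_0)$, and constants may depend on $u_0$.

\subsection{Scaling of the dual problem}
\label{sec:scaling}

\begin{lemma}[Inversion]
\label{lem:inversion}
Suppose $N_T\sim\mu(T)$ as $T\to\infty$, where $\mu$ is continuous and tends to infinity. Then $T_\eps<\infty$, and $\eps\mu(T_\eps)\to1$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:dual}, $\eps N_T\le1$ for $T<T_\eps$ and $\eps N_T\ge1$ for $T>T_\eps$. The first inequality gives $T_\eps<\infty$. Let $T\to T_\eps$ from both sides, and use that $T_\eps\to\infty$ as $\eps\to0$.
\end{proof}

The precise definition of the class in \eqref{eq:kappa} is
\[
\cK:=\{\zeta^q:\zeta\in\cA_1,\ J(\zeta)=1\}.
\]
The map
\begin{equation}
\zeta\longmapsto\zeta_T(t,x):=T^{d/q}\zeta(t/T,x/\sqrt T)
\label{eq:rescale}
\end{equation}
is a bijection from $\cA_1$ onto $\cA_T$ that preserves $J$. Therefore
\begin{equation}
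N_T=T^d\sup_{\phi\in\cK}\int u_0(x)\,\phi(0,x/\sqrt T)\,dx .
\label{eq:scaled}
\end{equation}
By Proposition \ref{prop:coercive}, the roots $\zeta$ of the elements of $\cK$ are bounded in $W^{2,1}_q(Q)$. Note that $q>3$ when $\sigma>1$. So (F2) gives, for $p<p_F$:
\begin{equation}
\cK\text{ is bounded in the parabolic H\"older space of each order }\alpha\in(0,\sigma)\setminus\{1\}.
\label{eq:holder}
\end{equation}
In particular $\kappa_0$ and $\kappa_1$ are finite in their ranges. They are positive because, for each nonzero $0\le\psi\in C_c^\infty$, a positive multiple of $\psi^q$ is the initial value of an element of $\cK$.

If $u_0\in L^1$ has mass $M>0$, then \eqref{eq:scaled} and \eqref{eq:holder} give $N_T\sim\kappa_0MT^d$, so $T_\eps\sim(\kappa_0M\eps)^{-1/d}$. Thus $\kappa_0$ is the constant in the Lee--Ni law, and Theorem \ref{thm:exact}(iii) says that the effective mass is exactly $I\eps^p$.

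\subsection{The dipole regime and slowly decaying data}

\begin{proof}[Proof of Theorem \ref{thm:exact}\textup{(i)}]
Fix $\alpha\in(1,\sigma)$. By \eqref{eq:holder}, every $\phi\in\cK$ satisfies
\[
|\phi(0,y)-\phi(0,0)-y\cdot\nabla\phi(0,0)|\le C\min\{|y|,|y|^\alpha\}.
\]
By \eqref{eq:H} and dominated convergence, the integral in \eqref{eq:scaled} equals $T^{-1/2}(m\cdot\nabla\phi(0,0)+o(1))$, uniformly in $\phi\in\cK$. As $\cK$ is invariant under orthogonal maps of $x$, we get $N_T\sim\kappa_1|m|T^{d-1/2}$. Apply Lemma \ref{lem:inversion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}\textup{(ii)}]
Let $k\in\{0,1\}$ be the integer part of $\nu$, and fix $\nu<\alpha<\min\{\sigma,k+1\}$. Let $R_\phi$ be the difference between $\phi(0,\cdot)$ and its Taylor polynomial of degree $k$ at the origin. By \eqref{eq:holder}, $|R_\phi(y)|\le C\min\{|y|^k,|y|^\alpha\}$ on $\cK$. The moment conditions turn \eqref{eq:scaled} into
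\[
N_T=T^{d-\nu/2}\sup_{\phi\in\cK}\int T^{(n+\nu)/2}u_0(\sqrt Ty)\,R_\phi(y)\,dy .
\]
Since $T^{(n+\nu)/2}|u_0(\sqrt Ty)|\le C|y|^{-n-\nu}$, dominated convergence shows that the supremum tends to
\begin{equation}
\kappa:=\sup_{\phi\in\cK}\int\frac{\Omega(y/|y|)}{|y|^{n+\nu}}R_\phi(y)\,dy<\infty .
\label{eq:kappa-tail}
\end{equation}
If $\Omega$ is positive somewhere, take $\phi(0,\cdot)\not\equiv0$ compactly supported in the open cone where $\Omega>0$. Otherwise take $\phi(0,\cdot)$ with a strict global maximum at the origin. In both cases the integral is positive, so $\kappa>0$. Since $d>\sigma/2>\nu/2$, Lemma \ref{lem:inversion} applies.
\end{proof}

\subsection{Moments and the generated mass}

\begin{proof}[Proof of Theorem \ref{thm:moments}\textup{(i)}]
Subtract from $G(t,x-y)$ the terms of degree less than $\nu$ in its Taylor expansion in $y$. The remainder has $L^p_x$ norm at most $Ct^{-n/2q}(|y|/\sqrt t)^\nu$. Hence $\|v(t)\|_p\le Ct^{-\nu/2-n/2q}$. The $p$-th power of this bound is integrable at infinity because $\nu>2/p-n/q=\sigma$. For small $t$ use $u_0\in L^p$.
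\end{proof}

Under \eqref{eq:H}, Minkowski's inequality and dominated convergence show that
\[
t^{(n+1)/2}v(t,\sqrt t\,\cdot)=\int\sqrt t\,\bigl[G(1,\cdot-y/\sqrt t)-G(1,\cdot)\bigr]u_0(y)\,dy
\longrightarrow-m\cdot\nabla G(1)\quad\text{in }L^p .
\]
At $p=p_m$ this gives $t\|v(t)\|_p^p\to\|m\cdot\nabla G(1)\|_p^p$, and so
\begin{equation}
I(T)\sim\|m\cdot\nabla G(1)\|_p^p\,\log T .
\label{eq:Ilog}
\end{equation}

Define
\[
P(T):=\kappa_0T^d\quad(p<p_F),\qquad
P(T):=\Bigl(\frac{\log T}{2\pi n\,p^{n/2}}\Bigr)^{n/2}\quad(p=p_F).
\]
We shall prove that, in each of the cases (ii), (iii), (iv) of Theorem \ref{thm:exact},
\begin{equation}
N_T^p\sim I(T)P(T)\qquad(T\to\infty).
\label{eq:goal}
\end{equation}
Both halves of the proof use the linear identity
\begin{equation}
\int u_0\,\xi(0)\,dx=-\iint_Qv\,L\xi ,
\label{eq:linear}
\end{equation}
valid for $\xi\in W^{2,1}_1(Q)$ vanishing for large $t$.

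\subsection{The generated-mass regime: the upper lifespan estimate}
\label{sec:upper}

We bound $N_T$ from below by perturbing a test function where it is large and almost constant. The next two lemmas will also be used at $p=p_F$. Consider a family with
\begin{equation}
\zeta_T\in\cA_T,\qquad J(\zeta_T)=1,\qquad z_T:=\zeta_T(0,0)\to\infty,\qquad\|\zeta_T\|_\infty\le Cz_T .
\label{eq:family}
\end{equation}
We call it \emph{flat} on the sets $\Sigma_T\subset\overline Q$ if
\[
\sup_{\Sigma_T}|\zeta_T/z_T-1|+\|\cP\zeta_T\|_{L^q(\Sigma_T)}\to0\qquad(T\to\infty).
\]

\begin{lemma}[Perturbation of a flat family]
\label{lem:perturb}
Let $\xi_T\in X_T$ have compact supports $\Sigma_T$ on which the family \eqref{eq:family} is flat. Suppose $\|L\xi_T\|_q\le1+o(1)$ and $\|\xi_T\|_\infty=o(z_T)$. Then
\begin{equation}
(p+o(1))N_T\ge\int u_0\,\zeta_T(0)^q\,dx+p\,z_T^{q-1}\int u_0\,\xi_T(0)\,dx .
\label{eq:perturb}
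\end{equation}
\end{lemma}

\begin{proof}
For large $T$ put $\tilde\zeta=(\zeta_T^q+pz_T^{q-1}\xi_T)^{1/q}$. It equals $\zeta_T$ outside $\Sigma_T$, and $\tilde\zeta/z_T\to1$ uniformly on $\Sigma_T$. In particular it is bounded away from zero near $\Sigma_T$, so $\tilde\zeta\in\cA_T$. By \eqref{eq:chain} and $p/q=p-1$,
\[
\cP\tilde\zeta=(\zeta_T/\tilde\zeta)^{q-1}\cP\zeta_T+(p-1)(z_T/\tilde\zeta)^{q-1}L\xi_T\qquad\text{on }\Sigma_T .
\]
Hence $J(\tilde\zeta)\le1+\beta(p-1)^q+o(1)=p+o(1)$. Now use $\tilde\zeta$ in the definition of $N_T$.
\end{proof}

\begin{lemma}[Detection of the generated mass]
\label{lem:detect}
Let the family \eqref{eq:family} be flat on every fixed compact subset of $\overline Q$. If $I<\infty$, then $\liminf N_T^p/z_T^q\ge I$. If $I=\infty$, then $\max_\pm N_T(\pm u_0)^p/z_T^q\to\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
a:=\sup\Bigl\{\int u_0\,\xi(0)\,dx:\ \xi\in C_c^\infty(\overline Q),\ \|L\xi\|_q\le1\Bigr\}\ge I^{1/p}.
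\label{eq:HB}
\end{equation}
If $a<\infty$, the Hahn--Banach theorem gives $w\in L^p(Q)$ with $\|w\|_p\le a$ and $\int u_0\xi(0)=-\iint wL\xi$ for all $\xi\in C_c^\infty(\overline Q)$. By \eqref{eq:linear}, the function $w-v$, extended by zero to $t<0$, is a tempered solution of the heat equation in $\R^{n+1}$. Its Fourier transform is supported at the origin, so it is a polynomial. It vanishes for $t<0$, so $w=v$. This proves \eqref{eq:HB}.

Apply \eqref{eq:perturb} with a fixed $\xi_T=\xi$ from \eqref{eq:HB}, and note that $(q-1)p=q$. If $I=\infty$, it suffices to use $\int u_0\zeta_T(0)^q\ge-N_T(-u_0)$. If $I<\infty$, then \eqref{eq:linear} and \eqref{eq:chain} give
\[
\Bigl|\int u_0\,\zeta_T(0)^q\,dx\Bigr|\le Cz_T^{q-1}\iint|v||\cP\zeta_T|=o(z_T^{q-1}),
\]
because $v\in L^p(Q)$, while $\cP\zeta_T$ is bounded in $L^q(Q)$ and tends to zero in $L^q$ on compact sets. In both cases we finish by taking the supremum over $\xi$.
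\end{proof}

Let $p<p_F$ and $0<\eta<1$. Choose $\zeta^q\in\cK$ with $\zeta(0,0)^q\ge(1-\eta)\kappa_0$, and define $\zeta_T$ by \eqref{eq:rescale}. This family satisfies \eqref{eq:family} with $z_T^q\ge(1-\eta)P(T)$. It is flat on any sets on which $t+|x|^2=o(T)$ uniformly, because $\zeta$ is continuous and $\cP\zeta\in L^q$. Applying Lemma \ref{lem:detect} and letting $\eta\to0$, we obtain
\begin{equation}
\liminf_{T\to\infty}\frac{N_T^p}{P(T)}\ge I\quad\text{if }I<\infty,
\qquad
\frac{\max_\pm N_T(\pm u_0)^p}{P(T)}\to\infty\quad\text{if }I=\infty .
\label{eq:liminf}
\end{equation}

\subsection{The logarithmic transition}

Let $p=p_m$ and assume \eqref{eq:H}. Keep the family $\zeta_T$ just chosen. Now $d/q=1/2$, so $z_T=\zeta(0,0)\sqrt T$. Since $\nabla(\zeta^q)$ is bounded, \eqref{eq:H} gives
\begin{equation}
\int u_0\,\zeta_T(0)^q\,dx=O(T^{d-1/2})=O(z_T^{q-1}).
\label{eq:border-error}
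\end{equation}
Put $\tau=T/\log T$ and $R=(\tau T)^{1/4}$, so that $\sqrt\tau=o(R)$ and $R=o(\sqrt T)$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Define
\[
h=I(\tau)^{-1/q}|v|^{p-2}v\,\mathbf 1_{\{t<\tau\}},\qquad\xi_T=\chi(x/R)\,\cG h .
\]
Then $\|h\|_q=1$. Young's and H\"older's inequalities give
\[
\|\cG h\|_q\le\tau,\qquad\|\nabla\cG h\|_q\le C\sqrt\tau,\qquad
\|\cG h\|_\infty\le\|G\|_{L^p((0,\tau)\times\R^n)}=C\sqrt\tau .
\]
Thus $\|L\xi_T\|_q\le1+C\sqrt\tau/R$ and $\|\xi_T\|_\infty=o(z_T)$, and Lemma \ref{lem:perturb} applies. Moreover, since $\int_{|x|>R}|u_0|\le C/R$,
\[
\int u_0\,\xi_T(0)\,dx=\iint vh+O(\sqrt\tau/R)=I(\tau)^{1/p}+o(1).
\]
By \eqref{eq:Ilog}, $I(\tau)\sim I(T)\to\infty$, so the term \eqref{eq:border-error} is negligible in \eqref{eq:perturb}. Letting $T\to\infty$ and then $\eta\to0$ gives $\liminf N_T^p/(I(T)P(T))\ge1$.

\subsection{The generated-mass regime: the lower lifespan estimate}

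To bound $N_T$ from above we split the cost between early and late times. The early part pays for the correlation with $v$, and the late part pays for the height of the test function. Let $\zeta\in\cA_T$ with $J(\zeta)=1$, let $0<\tau<T$, and put
\[
\theta:=\beta\iint_{\{t<\tau\}}|\cP\zeta|^q\in[0,1],\qquad c_p:=q\beta^{-1/q}=q^{1/q}p^{1/p}.
\]
By \eqref{eq:linear}, \eqref{eq:chain} and H\"older's inequality,
\begin{equation}
\int u_0\,\zeta(0)^q\,dx\le
c_p\,\theta^{1/q}\Bigl(\iint_{\{t<\tau\}}|v|^p\zeta^q\Bigr)^{1/p}
+c_p\Bigl(\iint_{\{\tau<t<T\}}|v|^p\zeta^q\Bigr)^{1/p}.
\label{eq:split}
\end{equation}
The weighted arithmetic--geometric mean inequality gives
\begin{equation}
c_p\,\theta^{1/q}(1-\theta)^{1/p}\le1 .
\label{eq:amgm}
\end{equation}

Let $p<p_F$ and $\tau=\eta T$ with $0<\eta<1$. Every translate $\zeta(t+\cdot,x+\cdot)$ with $t\geq0$ belongs to $\cA_T$. Its cost is at most $1$, and equals $1-\theta$ if $t=\tau$. By \eqref{eq:rescale} and the definition of $\kappa_0$, we thus have $\zeta^q\le P(T)$ everywhere and $\zeta(\tau,x)^q\le(1-\theta)P(T)$. By \eqref{eq:holder}, for some $\alpha>0$,
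\[
\zeta(t,x)^q\le(1-\theta+C\eta^{\alpha/2})P(T)\qquad(t\le\tau).
\]
Inserting these bounds in \eqref{eq:split} and using \eqref{eq:amgm}, we obtain
\[
\frac{N_T}{(I(T)P(T))^{1/p}}\le1+C\eta^{\alpha/2p}+c_p\Bigl(1-\frac{I(\eta T)}{I(T)}\Bigr)^{1/p}.
\]
If $I<\infty$, or if \eqref{eq:Ilog} holds, the last term tends to zero as $T\to\infty$. Letting $\eta\to0$ afterwards completes the proof of \eqref{eq:goal} for $p<p_F$.

\begin{proof}[Proof of Theorem \ref{thm:exact}\textup{(ii)}, \textup{(iii)}, and \textup{(v)} for $p<p_F$]
By \eqref{eq:goal} and Lemma \ref{lem:inversion},
\[
\kappa_0\,\eps^pI(T_\eps)\,T_\eps^d\to1 .
\]
This is (iii) when $I<\infty$. At $p=p_m$ we have $d=\frac{n+2}2$ and $p/d=\frac2{n+1}$. Taking logarithms gives $\log T_\eps\sim\frac2{n+1}\log\frac1\eps$, and (ii) follows from \eqref{eq:Ilog}.

If $I=\infty$, then $\eps\max_\pm N_T(\pm u_0)\le1$ for $T<S_\eps$, by Proposition \ref{prop:dual}. Since $S_\eps\to\infty$, \eqref{eq:liminf} shows that $S_\eps<\infty$ and $\eps^pP(S_\eps)\to0$. This is (v).
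\end{proof}

\section{Critical regime: proof of the lifespan asymptotics}

Now $p=p_F$ and $q=1+n/2$. With $\omega:=(4\pi p^{n/2})^{-1}$ we have
\begin{equation}
\|G(t)\|_p^p=\frac\omega t,\qquad
P(T)^{1/q}=\beta^{-1/q}(\omega\log T)^{1/p}.
\label{eq:omega}
\end{equation}

\subsection{The Fujita endpoint: the lower bound}

Assume $I<\infty$. Test functions of unit cost are no longer uniformly bounded. What replaces boundedness is that $W$ is negligible where $\zeta$ is large.

Fix $A,\tau\ge1$. Let $T>\tau$, and let $\zeta$ and $\theta$ be as in \eqref{eq:split}. By Proposition \ref{prop:coercive} and (F2), $\|\nabla\zeta\|_{2q}\le C$. Put $Z=(\zeta^q+A^q)^{1/q}$. Then $Z-A\in X_T$ by Lemma \ref{lem:power}. Also $Z\ge\max\{\zeta,A\}$ and $|\nabla Z|\le|\nabla\zeta|$. Since $L(Z^q)=L(\zeta^q)$,
\[
-LZ=-\Bigl(\frac\zeta Z\Bigr)^{q-1}\cP\zeta+(q-1)\frac{|\nabla Z|^2}Z
\le h:=|\cP\zeta|+\frac{q-1}A|\nabla\zeta|^2 .
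\]
By (F1),
\[
\zeta(t)\le Z(t)\le A+\int_0^\tau e^{s\Delta}h(t+s)\,ds+\int_\tau^Te^{s\Delta}h(t+s)\,ds .
\]
The first integral has $L^q(Q)$ norm at most $\tau\|h\|_q\le C\tau$. By H\"older's inequality and \eqref{eq:omega}, the second is bounded pointwise by
\[
(\omega\log T)^{1/p}\|h\|_{L^q(\{t>\tau\})}\le P(T)^{1/q}\bigl((1-\theta)^{1/q}+C/A\bigr).
\]
Since $v\in L^p\cap L^\infty(Q)$, Minkowski's inequality gives, for every measurable $\Sigma\subset Q$,
\[
\Bigl(\iint_\Sigma|v|^p\zeta^q\Bigr)^{1/q}
\le\Bigl(P(T)\iint_\Sigma|v|^p\Bigr)^{1/q}\bigl((1-\theta)^{1/q}+C/A\bigr)+C_{A,\tau}.
\]
Insert this in \eqref{eq:split}. As $P(T)\to\infty$, we find
\[
\limsup_{T\to\infty}\frac{N_T}{(IP(T))^{1/p}}
\le\max_{0\le\theta\le1}c_p\,\theta^{1/q}\bigl((1-\theta)^{1/q}+C/A\bigr)^{q/p}
+C\Bigl(1-\frac{I(\tau)}I\Bigr)^{1/p}.
\]
Let $A,\tau\to\infty$ and use \eqref{eq:amgm}. This proves
\begin{equation}
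\limsup_{T\to\infty}N_T^p/P(T)\le I .
\label{eq:crit-limsup}
\end{equation}

\subsection{The Fujita endpoint: the upper bound}

We need a flat family. It is a parabolic analogue of the logarithmic functions used for the sharp Moser--Adams inequalities \cite{Adams}.

\begin{lemma}[A critical flat family]
\label{lem:critical-family}
There is a family satisfying \eqref{eq:family}, flat on every compact subset of $\overline Q$, with $z_T^q\sim P(T)$.
\end{lemma}

\begin{proof}
Let $T\geq4$, $h=G^{p-1}\mathbf 1_{\{1<t<T\}}$ and $Y=\cG h\in\cA_T$. By \eqref{eq:omega},
\[
\|h\|_q^q=Y(0,0)=\omega\log T .
\]
For $t<T$, Gaussian convolution gives
\[
Y(t,x)=\int_{\max\{1,t\}}^Tk_s\,ds,\qquad
k_s=\frac1{4\pi s}\Bigl(\frac{ns}{2b}\Bigr)^{n/2}e^{-|x|^2/4b},\qquad
b=qs-t\in\Bigl[\frac{ns}2,qs\Bigr].
\]
Write $\lambda=1+t+|x|^2$. Integrating the bounds for $k_s$ and its derivatives, we get
\[
Y\le C\log T,\qquad|\nabla Y|\le C\lambda^{-1/2},\qquad|Y_t|\le|\Delta Y|+h\le C,
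\]
and $Y\ge c\log(T/\lambda)$ if $\lambda\le T$. In particular $Y=\omega\log T+O(1)$ on compact sets.

Let $W=|\nabla Y|^2/Y$. Where $\lambda\le T/2$, these bounds give $W\le C/(\lambda\log(T/\lambda))$. Where $\lambda>T/2$ and $t<T$, the Cauchy--Schwarz inequality gives
\[
W\le\int_{\max\{1,t\}}^T\frac{|\nabla k_s|^2}{k_s}\,ds
\le C\int_{\max\{1,t\}}^Ts^{-2}e^{-2c|x|^2/s}\,ds\le\frac CTe^{-c|x|^2/T}.
\]
Since $q=1+n/2>1$, it follows that
\[
\|W\|_q^q\le C\int_1^{T/2}\frac{d\lambda}{\lambda\log^q(T/\lambda)}+C\le C .
\]
As $\cP Y=-h+(q-1)W$, we obtain $J(Y)\sim\beta\omega\log T$, and $\cP Y$ is bounded in $L^q$ on each compact set. The functions $\zeta_T=Y/J(Y)^{1/q}$ have all the stated properties, by \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}\textup{(iv)}, and \textup{(v)} for $p=p_F$]
By Lemmas \ref{lem:detect} and \ref{lem:critical-family}, \eqref{eq:liminf} also holds at $p=p_F$. If $I<\infty$, it combines with \eqref{eq:crit-limsup} to give \eqref{eq:goal}. Lemma \ref{lem:inversion} then yields $I\eps^pP(T_\eps)\to1$, which is (iv). If $I=\infty$, we get $\eps^pP(S_\eps)\to0$ as in the subcritical case, which is (v).
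\end{proof}

\section{Conclusion and further remarks}

Up to a factor depending only on $n$ and $p$ in the size of the datum, the solution of $u_t-\Delta u=|u|^p$ with bounded datum $f$ exists until time $T$ if and only if
\[
\int f\psi^q\,dx\le E(\psi)+T^{1-q}\|\psi\|_q^q\qquad\text{for all }0\le\psi\in C_c^\infty(\R^n).
\]
For zero-mass data in the Fujita range, the generated mass $I\eps^p$ determines the lifespan whenever it is finite. A dipole or a tail $|x|^{-n-\nu}$ takes over when its order, $1$ or $\nu$, is below $\sigma$. Zero mass and integrability alone imply no upper rate at all, by Theorem \ref{thm:moments}(iii). This is why the general answer has to be a functional of the datum and cannot be a list of exponents.

We do not know closed forms for $\kappa_0$ and $\kappa_1$. The borderline tails $\nu=\sigma$ and $\nu=1<\sigma$ are covered by Theorem \ref{thm:general}, but we have not computed their asymptotics. Finally, the duality rests on the convexity of $|u|^p$ on the whole real line, so the method does not apply to sign-changing solutions with the source $|u|^{p-1}u$.

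\end{document}
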